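\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FD}{\mathsf{FD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\textit{et~al.}}
\DeclareMathOperator{\len}{len}

\title{Approximating the Fr\'echet Distance by Walking at Constant Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Colombe and Fox: for two polygonal chains with $n$ vertices
in $\R^d$ and any $\alpha\in[\sqrt n,n]$, an $O(\alpha)$-approximate Fr\'echet correspondence can be
found deterministically in $O((n^3/\alpha^2)\log n)$ time.
By the triangle inequality, prefixes matched at cost $\delta$ differ in length by at most $2n\delta$.
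Once both chains are parameterized at constant speed, it therefore suffices to run the classical
algorithm of Alt and Godau on a band around the diagonal of a coarsened free space diagram.
The proof is self-contained and gives a stronger bound, namely a $20\alpha$-approximation in
$O(n^2/\alpha)$ time for every $\alpha\in[1,n]$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Fr\'echet distance compares two curves while respecting the order of the points along each.
Let $P$ and $Q$ be \emph{polygonal chains} in $\R^d$ with at most $n$ vertices each, viewed as
continuous piecewise affine maps on closed intervals $I$ and $J$.
A \emph{Fr\'echet correspondence} is a continuous path from the lower left corner of $I\times J$ to
the upper right corner along which neither coordinate decreases.
It \emph{matches} $s$ with $t$ if it passes through $(s,t)$.
Its \emph{cost} is the largest Euclidean distance $\|P(s)-Q(t)\|$ over matched pairs.
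The \emph{(continuous) Fr\'echet distance} $\FD(P,Q)$ is the minimum cost of a correspondence.
In the usual picture, a correspondence schedules the walks of a person on $P$ and a dog on $Q$, and
its cost is the length of leash they need.

Alt and Godau~\cite{AG} showed how to compute $\FD(P,Q)$ in $O(n^2\log n)$ time, and
Bringmann~\cite{B} proved a nearly matching conditional lower bound.
For the discrete version of the distance, Bringmann and Mulzer~\cite{BM} and then Chan and
Rahmati~\cite{CR} obtained polynomial trade-offs between running time and approximation ratio.

The first such trade-off for the continuous distance is due to Colombe and Fox~\cite{CF}, who find an
$O(\alpha)$-approximate correspondence in $O((n^3/\alpha^2)\log n)$ time for $\alpha\in[\sqrt n,n]$.
Their decision procedure classifies vertices and edges using a shifted grid, and it connects selected
cells of the free space diagram using two mutually recursive greedy routines.
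A separate reduction from optimization to decision uses approximate pairwise distances and the
algorithm of Gudmundsson \etal~\cite{GMMW} for chains with long edges.

Van der Horst, van Kreveld, Ophelders, and Speckmann extended the range to $\alpha\in[1,n]$, with
running time $O((n^2/\alpha)\log^3 n)$~\cite{HKOS1} and later $O((n^2/\alpha)\log n)$~\cite{HKOS2}.
The later paper is the closest to this one, and it is the simplest earlier route to the theorem that
we know.
It applies a \emph{truncated smoothing} to each coordinate of the chains, chosen so that few short
monotone pieces remain.
It then shows that the reachable free space of each coordinate lies near a diagonal, and it
propagates reachability through $O(n^2/\alpha)$ blocks of cells with ortho-convex free space.
Finally, it invokes the reduction of Colombe and Fox.

Constant ratios are now known as well.
Cheng, Huang, and Zhang~\cite{CHZ} achieved $7+\eps$ in strongly subquadratic time, Liu and
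Wang~\cite{LW} achieved $5+\eps$, and van der Horst and Ophelders~\cite{HO} achieved $3+\eps$ in
$\tilde O(n^{5/3})$ time.
Huang, Wang, and Zhang~\cite{HWZ} obtain a constant ratio in $O(n^{1+\eps})$ time for each fixed
$\eps>0$.
These results are much stronger than the trade-offs above for most values of $\alpha$.
They also need considerably more machinery, and their stated bounds do not reach $O(n\log n)$ time,
which the theorem requires at $\alpha=n$.

\subsection*{Our results}

We show that for any $\alpha\in[1,n]$, a correspondence of cost at most $20\alpha\cdot\FD(P,Q)$ can be
computed deterministically in $O(n^2/\alpha)$ time.
Since $n^2/\alpha\le n^3/\alpha^2$, this contains the theorem of Colombe and Fox.
It also removes the logarithmic factor from the general-dimension bound of~\cite{HKOS2}.

The proof rests on one observation.
Under a correspondence of cost $\delta$, an edge is at most $2\delta$ longer than the subcurve matched
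to it.
So if both chains are parameterized at constant speed, the correspondence stays within $O(n\delta)$ of
the diagonal $s=t$.
We use this fact twice.
First, if we coarsen the free space diagram to cells of side at least $\alpha\delta$, then each column
has only $O(n/\alpha)$ cells that close to the diagonal.
Searching them is our decision procedure.
Second, the diagonal itself is an $O(n)$-approximate correspondence, which tells us which values of
$\delta$ to try.
There is no spatial grid, greedy tracing, smoothing, or special algorithm for long edges.
The only earlier tool we need is the constant-time cell update of Alt and Godau, and we include its
proof.

Several of the ideas have precedents.
Cohen-Steiner and Edelsbrunner~\cite{CE} and Fasy~\cite{F} bound the difference in length of two curves
by their Fr\'echet distance and total curvatures.
Inequality~\eqref{eq:length} below is an elementary polygonal form of their bounds.
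Dynamic programming in a diagonal band goes back to Sakoe and Chiba~\cite{SC} and Ukkonen~\cite{U}.
Simplifying the chains so that few cells matter is the strategy of Driemel, Har-Peled, and
Wenk~\cite{DHW} and of~\cite{HKOS2}.
Van der Horst and Ophelders~\cite[Section~6]{HO} already start their search from an over-estimate
given by a special class of matchings, and their running time has the same overhead factor as our
Theorem~\ref{thm:blackbox}.
We claim no priority for that theorem or for the estimate in Lemma~\ref{lem:diagonal} behind it.
Our contribution is to show that length alone supplies the band for arbitrary chains, and with it the
whole trade-off.

Section~\ref{sec:prelim} sets up the parameterization and two standard tools.
Section~\ref{sec:decision} gives the decision procedure, Section~\ref{sec:approx} gives the
approximation algorithm, and Section~\ref{sec:conclusion} has some final remarks.

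\section{Preliminaries}
\label{sec:prelim}

We work in the real RAM with square roots and treat $d$ as a constant.
(The running times are linear in $d$, and the approximation ratios do not depend on it.)
We write $P[a,b]$ for the restriction of $P$ to $[a,b]$ and $\len$ for length.

\paragraph{Constant-speed parameterization}
We delete all edges of length zero, since one walker can cross them while the other waits.
If a chain is now a single point, then every correspondence is optimal, so assume that both chains
have positive length.
By symmetry, say $Q$ has length $L$ and $P$ has length $\lambda L$ with $0<\lambda\le1$.
From now on, \emph{both chains are parameterized over $[0,L]$ at constant speed}:
\[
  \len P[0,s]=\lambda s \qquad\text{and}\qquad \len Q[0,t]=t .
\]
In particular, $P$ and $Q$ are $1$-Lipschitz.
Let $V\subset[0,L]$ be the set of parameters at which $P$ or $Q$ has a vertex.
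Then $0,L\in V$ and $|V|\le 2n$, and both chains are affine between consecutive members of $V$.
We compute $V$ in sorted order in $O(n)$ time by summing edge lengths and merging.
The changes of parameter are increasing piecewise affine bijections.
They preserve costs, and a correspondence made of $O(n)$ segments can be translated back to the
original parameters in $O(n)$ time.

\paragraph{Free space diagram and reachability}
Let $0=x_0<x_1<\dots<x_N=L$, and let $A,B\colon[0,L]\to\R^d$ be affine on each interval
$[x_{i-1},x_i]$.
Given $\gamma\ge0$, call a point $(s,t)$ \emph{free} if $\|A(s)-B(t)\|\le\gamma$.
The \emph{free space diagram} $[0,L]^2$ is divided into closed \emph{cells}
$C_{i,j}=[x_{i-1},x_i]\times[x_{j-1},x_j]$.
The free points of a cell form a convex set, because $A(s)-B(t)$ is affine there.
The following is the decision procedure of Alt and Godau~\cite{AG}, restricted to a band.

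\begin{lemma}
\label{lem:AG}
Given $A$, $B$, $\gamma$, and $w\ge1$, there is an $O(Nw)$ time procedure that either fails or returns
a correspondence between $A$ and $B$ of cost at most $\gamma$ made of at most $2N$ segments.
It does not fail if some correspondence of cost at most $\gamma$ meets only cells $C_{i,j}$ with
$|i-j|\le w$.
\end{lemma}

\begin{proof}
Visit the cells with $|i-j|\le w$ in lexicographic order, computing \emph{entrances} and \emph{exits}.
Cell $C_{1,1}$ has the single entrance $(0,0)$ if that point is free, and none otherwise.
The entrances of any other cell are the exits of its visited left and lower neighbors that lie on the
shared sides.
The exits of a cell are the free points on its top and right sides that dominate one of its entrances
in both coordinates.
Thus the exits on the right side are the free points at least as high as the lowest entrance, and
symmetrically for the top.
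Each of these two sets is a possibly empty closed interval, computable in constant time.

We succeed if $(L,L)$ is an exit of $C_{N,N}$.
In that case we trace back to $(0,0)$, joining each exit by a segment to an entrance it dominates.
The segments are free by convexity.
Conversely, any correspondence can be cut into subpaths, possibly single points, that lie in a
sequence of cells from $C_{1,1}$ to $C_{N,N}$, each the right or upper neighbor of the one before.
If its cost is at most $\gamma$ and all these cells are visited, then by induction each subpath runs
from an entrance of its cell to an exit.
\end{proof}

\paragraph{Curve simplification}
Given $\nu>0$, we sample both chains at the same parameters.
Set $x_0=0$.
While $x_{i-1}<L$, let $v_i$ be the first member of $V$ greater than $x_{i-1}$, and set
\[
  x_i=\min\bigl\{L,\ \max\{v_i,\ x_{i-1}+\nu\}\bigr\}.
\]
Let $x_N=L$ be the last sample.
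The \emph{$\nu$-simplifications} $\hat P,\hat Q\colon[0,L]\to\R^d$ agree with $P$ and $Q$,
respectively, at every $x_i$ and are affine in between.
Each interval $(x_{i-1},x_i]$ contains the member $v_i$ of $V$.
Hence $N\le2n$, and one scan computes $\hat P$ and $\hat Q$ in $O(n)$ time.
Every interval except possibly the last has length at least $\nu$.

\begin{lemma}
\label{lem:simplify}
The cost of any correspondence changes by at most $2\nu$ when $P$ and $Q$ are replaced by $\hat P$
and $\hat Q$.
\end{lemma}

\begin{proof}
It suffices to show $\|P(s)-\hat P(s)\|\le\nu$ for $s\in[x_{i-1},x_i]$, as the same argument applies
to $Q$.
If $x_i-x_{i-1}>\nu$, then $x_i=v_i$, so $P$ is affine on the interval and $\hat P(s)=P(s)$.
Otherwise, $P(x_{i-1})$ and $P(x_i)$ both lie within distance $\nu$ of $P(s)$, and so does their convex
combination $\hat P(s)$.
\end{proof}

\section{Approximate Decision Procedure}
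\label{sec:decision}

We first show that cheap correspondences are confined to a band, and then we search that band.

\subsection{Cheap correspondences stay near the diagonal}

\begin{lemma}
\label{lem:band}
If a correspondence between $P$ and $Q$ of cost at most $\delta$ matches $s$ with $t$, then
$|s-t|\le4n\delta$.
\end{lemma}

\begin{proof}
Cut $P[0,s]$ at its vertices into $k\le n$ segments, at parameters $0=s_0\le\dots\le s_k=s$.
The correspondence matches these with some $0=t_0\le\dots\le t_k=t$.
By the triangle inequality,
\[
  \len P[0,s]=\sum_{i=1}^k\|P(s_i)-P(s_{i-1})\|
  \le\sum_{i=1}^k\bigl(\|Q(t_i)-Q(t_{i-1})\|+2\delta\bigr)
  \le\len Q[0,t]+2n\delta .
\]
The same holds with the chains exchanged, so
\begin{equation}
\label{eq:length}
  |\lambda s-t|=\bigl|\len P[0,s]-\len Q[0,t]\bigr|\le2n\delta .
\end{equation}
Applying~\eqref{eq:length} to the matched pair $(L,L)$ gives $(1-\lambda)L\le2n\delta$.
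Therefore $|s-t|\le(1-\lambda)s+|\lambda s-t|\le4n\delta$.
\end{proof}

\subsection{Searching the band}

Let $\alpha\in[1,n]$ and $\delta>0$.
The procedure $\textsc{Decide}(\alpha,\delta)$ sets
\[
  \nu=\alpha\delta,\qquad \gamma=\delta+2\nu,\qquad w=1+4n/\alpha .
\]
It computes the $\nu$-simplifications and returns the result of running Lemma~\ref{lem:AG} on
$\hat P$, $\hat Q$, $\gamma$, and $w$.
Note that $\hat P$ and $\hat Q$ keep the parameters they inherit from $P$ and $Q$.
This is what lets us apply Lemma~\ref{lem:band} with $\delta$ instead of the much larger $\gamma$.

\begin{lemma}
\label{lem:decide}
Procedure $\textsc{Decide}(\alpha,\delta)$ runs in $O(n^2/\alpha)$ time.
If it succeeds, its output is a correspondence between $P$ and $Q$ of cost at most $5\alpha\delta$.
If it fails, then $\FD(P,Q)>\delta$.
\end{lemma}

\begin{proof}
The running time is $O(n+Nw)=O(n^2/\alpha)$.
By Lemma~\ref{lem:simplify}, any output has cost at most
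$\gamma+2\nu=(1+4\alpha)\delta\le5\alpha\delta$ for $P$ and $Q$.

Now suppose some correspondence has cost at most $\delta$ for $P$ and $Q$.
By Lemma~\ref{lem:simplify}, it has cost at most $\gamma$ for $\hat P$ and $\hat Q$.
Suppose it meets $C_{i,j}$ at a point $(s,t)$.
If $i\ne j$, then $|i-j|-1$ sampling intervals lie between the $i$th and the $j$th, and each has
length at least $\nu$.
Together with Lemma~\ref{lem:band}, this gives
\[
  (|i-j|-1)\,\alpha\delta\le|s-t|\le4n\delta .
\]
So $|i-j|\le w$ for every cell the correspondence meets, and the procedure succeeds by
Lemma~\ref{lem:AG}.
\end{proof}

\section{The Approximation Algorithm}
\label{sec:approx}

We start from the \emph{diagonal correspondence}, which matches every $s\in[0,L]$ with itself.
Its cost is $\Delta=\max_s\|P(s)-Q(s)\|$.
By convexity the maximum is attained at a member of $V$, so we can compute $\Delta$ in $O(n)$ time.

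\begin{lemma}
\label{lem:diagonal}
We have $\Delta\le5n\cdot\FD(P,Q)$.
\end{lemma}

\begin{proof}
An optimal correspondence matches any given $s$ with some $t$.
Since $Q$ is $1$-Lipschitz, Lemma~\ref{lem:band} gives
$\|P(s)-Q(s)\|\le\|P(s)-Q(t)\|+|t-s|\le(1+4n)\FD(P,Q)$.
\end{proof}

Fix $\alpha\in[1,n]$.
If $\Delta=0$, we return the diagonal.
Otherwise, we maintain a current correspondence, a bound $U$ on its cost, and a bound $\beta$ on its
approximation ratio.
Initially these are the diagonal, $U=\Delta$, and $\beta=5n$.
While $\beta>20\alpha$, we perform the following round.
\begin{enumerate}
  \item Run $\textsc{Decide}(\beta/20,\ 2U/\beta)$.
        If it succeeds, make its output the current correspondence and halve $U$.
  \item Halve $\beta$, whatever the outcome.
\end{enumerate}
When the loop ends, we return the current correspondence.

\begin{theorem}
\label{thm:main}
Given polygonal chains $P$ and $Q$ in $\R^d$ with at most $n$ vertices each and $\alpha\in[1,n]$, this
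deterministic algorithm returns a Fr\'echet correspondence of cost at most $20\alpha\cdot\FD(P,Q)$ in
$O(n^2/\alpha)$ time.
\end{theorem}

\begin{proof}
Every call is valid, because $1\le\alpha<\beta/20\le n$ and $U>0$.
We claim that between rounds the current correspondence has cost at most $U$, and that
$U\le\beta\cdot\FD(P,Q)$.
Initially this is Lemma~\ref{lem:diagonal}.
For each round we apply Lemma~\ref{lem:decide}.
If the call succeeds, its output has cost at most $5(\beta/20)(2U/\beta)=U/2$, and
$U/2\le(\beta/2)\FD(P,Q)$.
If it fails, then $\FD(P,Q)>2U/\beta$, that is, $U<(\beta/2)\FD(P,Q)$.
Either way the claim is preserved.
At the end $\beta\le20\alpha$, which gives the bound on the cost.

Read from last to first, the calls have first arguments exceeding $\alpha,2\alpha,4\alpha,\dots$.
The total time is therefore $O\bigl(n+\sum_{k\ge0}n^2/(2^k\alpha)\bigr)=O(n^2/\alpha)$.
\end{proof}

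Since $n^2/\alpha\le n^3/\alpha^2$ whenever $\alpha\le n$, the main result of~\cite{CF} follows.

\begin{corollary}[Colombe and Fox]
For polygonal chains in $\R^d$ with at most $n$ vertices each and any $\alpha\in[\sqrt n,n]$, an
$O(\alpha)$-approximate Fr\'echet correspondence can be computed deterministically in
$O((n^3/\alpha^2)\log n)$ time.
\end{corollary}

\paragraph{Other decision procedures}
Colombe and Fox also prove that any approximate decision procedure yields an approximation algorithm,
losing a factor $1+\eps$ in the ratio and a factor $O(\log(n/\eps))$ in the time.
We did not need this reduction, but it too follows from Lemma~\ref{lem:diagonal}.

\begin{theorem}
\label{thm:blackbox}
Let $\alpha\ge1$ and $0<\eps\le1$.
Suppose that for any $\delta>0$, some procedure running in time $T=\Omega(n)$ either finds a
correspondence of cost at most $\alpha\delta$ or correctly reports $\FD(P,Q)>\delta$.
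Then a correspondence of cost at most $(1+\eps)\alpha\cdot\FD(P,Q)$ can be found in
$O(T\log(\eps^{-1}\log 5n))$ time.
\end{theorem}

\begin{proof}
Again assume $\Delta>0$.
We maintain numbers $a$ and $b$ with $a\le\FD(P,Q)$, together with a correspondence of cost at most
$\alpha b$.
Start with $a=\Delta/(5n)$, $b=\Delta$, and the diagonal.
While $b>(1+\eps)a$, call the procedure with $\delta=\sqrt{ab}$.
On success keep its output and set $b=\delta$, and on failure set $a=\delta$.
Each call halves $\log(b/a)$, so there are $O(\log(\eps^{-1}\log5n))$ calls.
The final cost is at most $\alpha b\le(1+\eps)\alpha a\le(1+\eps)\alpha\cdot\FD(P,Q)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We derived the theorem of Colombe and Fox, with a better running time and for all $\alpha\in[1,n]$, by
comparing the lengths of matched prefixes.
The argument works in any norm for which we can evaluate distances and intersect a segment with a ball
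in constant time.
In the $\ell_\infty$ norm, the algorithm of Theorem~\ref{thm:main} needs only the four arithmetic
operations and comparisons, and its output is a $20\sqrt d\,\alpha$-approximation for the Euclidean
problem.
Square roots are therefore not essential.

The factor $n$ in Lemma~\ref{lem:diagonal}, and hence in Lemma~\ref{lem:band}, cannot be improved by
more than a constant.
For even $k$, let $P$ take $k$ unit steps back and forth between $0$ and $1$ on the line and then go
straight to $k$.
Let $Q$ go straight from $0$ to $k$ and then take $k$ unit steps back and forth between $k$ and $k-1$.
These chains have $k+2$ vertices and Fr\'echet distance at most $1$, yet $\|P(k)-Q(k)\|=k$.
It would be interesting to know whether an equally simple parameterization that discounts such
oscillations gives a ratio of $n^{1-\Omega(1)}$ in linear time.

\end{document}
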